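\documentclass[11pt]{article}
\usepackage{enumerate,amsmath,amssymb,amsthm}

\title{On the number of projecting configurations of a linear set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\GaL}{\mathrm{\Gamma L}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be an $\F_q$-linear set of $\PG(r-1,q^t)$ which is not linear over a larger subfield. Csajb\'ok and Zanella showed that $L$ may be the projection of a subgeometry in two non-equivalent ways. We determine the largest possible number of non-equivalent projecting configurations, over all ranks, for every $q$, $t$ and $r\ge2$. It depends only on $t$. It is $1$ for $t\le4$, and otherwise it is $\varphi(t)$ times one of $1/2$, $2/3$, $1$, $4/3$, $2$. We also determine the largest number of non-proportional subspaces defining $L$.
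\end{abstract}

\section{Introduction}

Let $q$ be a power of the prime $p$, let $F=\F_{q^t}$ with $t\ge2$, and let $V=F^r$. An $n$-dimensional $\F_q$-subspace $U$ of $V$ defines the \emph{linear set of rank $n$}
\[\cB(U)=\{\la v\ra_F\colon v\in U\setminus\{0\}\}\subseteq\PG(r-1,q^t).\]
We call a linear set \emph{strictly $\F_q$-linear} if it is not defined by any subspace over a larger subfield of $F$, that is, if its maximum field of linearity is $\F_q$.

By a theorem of Lunardon and Polverino \cite{LP}, a linear set $L$ of rank $n$ is the projection of a $q$-order canonical subgeometry $\Sigma$ of $\PG(n-1,q^t)$ from a center $\Gamma$. Such a pair $(\Gamma,\Sigma)$ is a \emph{projecting configuration} of $L$. Two configurations are \emph{equivalent} if a collineation maps one to the other. It was stated in \cite[Theorem 3]{LV} that the configuration is unique up to equivalence when the rank is minimal. This was disproved as follows.

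\begin{theorem}[{\cite[Section 4]{CZ}}]\label{CZ}
For $t=5$ and for $t>6$, the linear set of pseudoregulus type $\{\la(x,x^q)\ra_F\colon x\in F^*\}$ has two non-equivalent projecting configurations.
\end{theorem}

A subspace $U$ gives the configuration formed by $U\otimes1$ and the kernel of the natural map $U\otimes_{\F_q}F\to V$. Two configurations are equivalent exactly when the subspaces lie in one orbit of $\GaL(r,q^t)$, see \cite[Section 5]{CZ}. Following \cite{CMP}, the number of $\GaL$-inequivalent subspaces defining $L$ is the \emph{$\GaL$-class} of $L$. Their number up to multiplication by $F^*$ is the \emph{$\mathcal Z(\GaL)$-class}. Thus the $\GaL$-class counts the projecting configurations. For the pseudoregulus type and $t\ge3$ the two classes are $\varphi(t)/2$ and $\varphi(t)$, where $\varphi$ is Euler's function.

Most later work concerns rank $t$ in $\PG(1,q^t)$. There Csajb\'ok, Marino and Polverino proved that strictly $\F_q$-linear sets have $\GaL$-class one if $t\le4$, and found examples of larger class for $t\ge5$, $q>4$ \cite{CMP}. They solved $\cB(U)=\cB(W)$ for $t=5$ in \cite{Carlitz}. The closest work to ours is that of Pepe \cite{Pepe}. She described the solutions for rank $t$ on a line and arbitrary $t$, found new ones coming from subfields, and obtained partial results for rank $(r-1)t$. We determine how large the two classes can be, in all ranks and dimensions. Put
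\[\nu(t)=\begin{cases}\varphi(t)&\text{if $t$ is odd or a power of $2$,}\\ 2\varphi(t)&\text{otherwise,}\end{cases}\]
\[\kappa(t)=\begin{cases}1&\text{if $t\le4$,}\\ \nu(t)/2&\text{if $t\ge5$ and $3\nmid t$,}\\ \max\{\nu(t)/2,\ 2\nu(t/3)\}&\text{if $t\ge5$ and $3\mid t$.}\end{cases}\]

\begin{theorem}\label{main}
A strictly $\F_q$-linear set of $\PG(r-1,q^t)$, of any rank, has at most $\kappa(t)$ non-equivalent projecting configurations, and its $\mathcal Z(\GaL)$-class is at most $\nu(t)$. Each bound is attained for all $q$, $t\ge2$ and $r\ge2$ by a linear set spanning $\PG(r-1,q^t)$.
\end{theorem}

For $t\ge5$ the ratio $\kappa(t)/\varphi(t)$ is $1/2$ if $t=2^a$, and $1$ if $t=3\cdot2^a$. In the other cases it is given by the table.
\[\begin{array}{c|ccc}&3\nmid t&3\mid t,\ 9\nmid t&9\mid t\\\hline
t\text{ odd}&1/2&1&2/3\\ t\text{ even}&1&2&4/3\end{array}\]
So for $t\ge5$ the example of Theorem \ref{CZ} is extremal if and only if $\gcd(t,6)=1$ or $t$ is a power of two. For $t=30$ it has $4$ configurations, whereas the maximum is $16$.

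\subsection{}
The hypothesis on the field of linearity cannot be replaced by minimality of the rank. The whole line $\PG(1,q^t)$ has minimal rank $t+1$, and every $(t+1)$-dimensional subspace of $F^2$ defines it. There are more than $q^{t^2-1}$ such subspaces, while $|\GaL(2,q^t)|<q^{4t}\,t\log_pq$. For fixed $t\ge5$ the number of configurations is therefore unbounded in $q$.

\subsection{}
In Section \ref{variety} we attach a variety $X_U$ to $U$ and prove that the point set $\cB(U)$ determines it, even for $q=2$. In maximum rank this is due to Pepe \cite{Pepe}, as is the connection with principal minors. Varieties of this kind are known as multiview varieties; see \cite{IMU} for the generic reconstruction problem. Sections \ref{ratios} and \ref{upper} give the upper bounds by descent to subfields. We use Loewy's theorem \cite{Loewy}, the passage to a generic inverse matrix from \cite{HL}, and the idea of considering a minimal cut from \cite{CGGR}. The extremal examples are built in Section \ref{sharp} by iterating the lifting from a subfield found in \cite{Pepe}, with the parameters chosen so as to destroy symmetries. Matroid terminology follows \cite{Oxley}.

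\section{The variety of a linear set}\label{variety}

Let $k$ be an algebraic closure of $F$. For $i\in\Z_t$ let $\pi_i\colon V\otimes_{\F_q}k\to k^r$ be the $k$-linear map with $\pi_i(v\otimes1)=v^{q^i}$, coordinatewise. Together these maps identify $V\otimes k$ with $(k^r)^t$.

\begin{definition}
For $U\ne0$, let $X_U$ be the closure of the image of the rational map $(\pi_i)_i\colon\mathbb P(U\otimes k)\dashrightarrow(\mathbb P^{r-1})^t$. We call $U$ \emph{connected} if $X_U$ is not the product of its projections $X_S$ and $X_{S^c}$ for any $\emptyset\ne S\subsetneq\Z_t$.
\end{definition}

If $(x_i)_i\in X_U$, then $U\otimes k$ meets $\bigoplus x_i$ non-trivially, since this is a closed condition. Hence
\begin{equation}\label{points}
P\in\cB(U)\iff(P,P^q,\ldots,P^{q^{t-1}})\in X_U.
\end{equation}
We may replace $V$ by the span of $U$, and we do so from now on.

Let $K$ be the field of rational functions on $U\otimes k$, and let $u\in U\otimes K$ be the generic vector. Let $A\subset K$ be the space of linear forms, and let $P_i\subseteq A$ be spanned by the coordinates of $\pi_i$. For a subspace $Q\subseteq A$ put
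\[\Omega(Q)=\{\xi\in Q\otimes_kK\colon\xi(u)=0\}.\]
If $da$ is identified with $a\otimes1$, this is the span of the differentials $d(b/a)$ with $a,b\in Q$. Write $\Omega_i=\Omega(P_i)$ and $\Omega_S=\sum_{i\in S}\Omega_i$. The fibre through $u$ of the map to $X_S$ is open in the linear space annihilated by $\Omega_S$, so $\dim X_S=\dim\Omega_S$. Therefore $U$ is connected if and only if $\Omega_S\cap\Omega_{S^c}\ne0$ for all $\emptyset\ne S\subsetneq\Z_t$. We call any finite family of subspaces $Q_i\subseteq A$ \emph{connected} if the $\Omega(Q_i)$ have this property.

Take coordinates with respect to an $\F_q$-basis of $U$, and let $\sigma$ be the automorphism of $K$ raising coefficients to the $q$-th power. Then $\sigma(\pi_iu)=\pi_{i+1}u$, so $\sigma$ shifts the $P_i$ and the $\Omega_i$ cyclically.

\begin{lemma}\label{tight}
If $(Q_i)$ is connected, then $\sum\Omega(Q_i)=\Omega(\sum Q_i)$. Every ratio of elements of $\sum Q_i$ is a rational function of the ratios within the single $Q_i$. In particular, if $U$ is connected, then $\mathbb P(U\otimes k)\dashrightarrow X_U$ is birational.
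\end{lemma}
\begin{proof}
Put $N=\sum\Omega(Q_i)$ and choose $p_i\in Q_i\otimes K$ with $p_i(u)=1$. Let $\sum\xi_i=0$, $\xi_i\in\Omega(Q_i)$, be a relation of minimal support. Differentiate its coefficients in a direction $v$. As $(\partial_v\xi_i)(u)=-\xi_i(v)$, we get $\sum\xi_i(v)p_i\in N$. By minimality, $(\xi_i(v))_i$ runs over all vectors of sum zero on the support. So the $p_i$ in the support are congruent modulo $N$.

The relations of minimal support span all relations, so by connectedness all $p_i$ are congruent. Thus $N$ has codimension one in $(\sum Q_i)\otimes K$. The restriction of $u$ to $\sum Q_i$ is then, up to a scalar, the only solution of a linear system whose coefficients are ratios within the $Q_i$.
\end{proof}

\begin{lemma}\label{connected}
If $\cB(U)$ is strictly $\F_q$-linear, then $U$ is connected.
\end{lemma}
\begin{proof}
There is a unique finest partition of $\Z_t$ into sets $S$ for which the sum of the $\Omega_S$ is direct. It is invariant under shifts, so it consists of the residue classes modulo some $d\mid t$. Let $Y$ be the $\F_{q^d}$-span of $U$. Then $Y\otimes k$ is the direct sum of the projections of $U\otimes k$ to these classes. Hence $X_Y=\prod X_S=X_U$. By \eqref{points}, $\cB(Y)=\cB(U)$, so $d=1$.
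\end{proof}

A polynomial is \emph{multi-affine} if it has degree at most one in each variable. A non-zero multi-affine polynomial stays non-zero when some of its variables are replaced by distinct powers $T^{q^i}$ of a new variable $T$.

\begin{theorem}\label{same}
If $\cB(U)=\cB(W)$ is strictly $\F_q$-linear, then $\dim U=\dim W$ and $X_U=X_W$.
\end{theorem}
\begin{proof}
By the two lemmas, $\dim X_U=\dim U-1\ge1$, and likewise for $W$. This is all that we shall use of strictness.

\emph{Reduction to a line.} Take an extension $F(\theta)$ of large degree and apply the injective map $v\mapsto(v_1,\sum_h\theta^{h-1}v_h)\in F(\theta)^2$. The images of $U$ and $W$ define the same linear set. By Vandermonde's determinant, on affine charts their varieties are the images of $X_U$ and $X_W$ under one injective affine map. So we may assume that $r=2$ and $t>\dim U,\dim W$. After a projectivity, $\la(0,1)\ra$ is not in the linear set, which we identify with the set $L\subset F$ of its slopes.

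Let $n=\dim U$, $\pi_i=(x_i,y_i)$ and $z_i=y_i/x_i$. Call $I\subset\Z_t$ a \emph{basis} for $U$ if the $dz_i$, $i\in I$, form a basis of $\Omega(A)$. Any $n-1$ consecutive indices form a basis. Indeed, if $dz_m$ lies in the span of $dz_0,\ldots,dz_{m-1}$, then this span is $\sigma$-invariant and equals $\Omega(A)$.

For a basis $I$, let $e_I(a)$ be the vector of maximal minors solving the equations $y_i=a_ix_i$, $i\in I$, on $U\otimes k(a)$. It is multi-affine in $a$, and for $a_i=z_i$ it is a non-zero multiple of $u$. So no $x_j(e_I(a))$ is the zero polynomial. Put $f^U_{I,j}(a)=z_j(e_I(a))$.

\emph{A common curve.} Consider
\[s_U=\sum_{v\in U\setminus\{0\}}v\otimes(Tv_1-v_2)^{-1},\qquad\Pi=\prod_{l\in L}(T-l).\]
We have $(T^{q^i}x_i-y_i)(s_U)=\sum_v(Tv_1-v_2)^{q^i-1}$. For $i=0$ this is $-1$. For $0<i<n$ it is $0$, since the summand is given on $U$ by a form of degree $i(q-1)<n(q-1)$. Hence $s_U=-e/M$, where $e=e_{\{1,\ldots,n-1\}}(T^q,\ldots,T^{q^{n-1}})$ and $M=(Tx_0-y_0)(e)$.

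Here $M$ is a Moore determinant. Up to a constant it is the product of the $Tv_1-v_2$ over the one-dimensional subspaces $\la v\ra_{\F_q}$ of $U$. Each $l\in L$ is thus a root of multiplicity $\equiv1\pmod q$, and $M/\Pi\in k[T^q]$. It follows that $\Pi s_U$ is a polynomial in $T^q$. Its degree in $T$ is less than $|L|$. Since $z_{n-1}(s_U)=T^{q^{n-1}}$, we obtain $q^{n-1}<|L|<q^n$. So $L$ determines $n$, and $\dim W=n$.

The residues of $s_U$ and $s_W$ at $T=l$ both satisfy $y_j=l^{q^j}x_j$. Therefore
\[\Pi^2\bigl(x_j(s_U)y_j(s_W)-y_j(s_U)x_j(s_W)\bigr)\]
vanishes on $L$. It is a polynomial in $T^q$ of degree less than $2|L|$ in $T$, so it is zero. Thus
\begin{equation}\label{curve}
z_j(s_U)=z_j(s_W)\quad\text{for all }j.
\end{equation}

\emph{Induction.} For an interval $R=\{h,\ldots,h+m-1\}$ with $1\le m\le n-1$, let $v$ be the generic solution over $k(T)$ of $y_{h+i}=T^{q^i}x_{h+i}$, $0\le i<m$. Let $X_U(R)$ be the variety over $k$ with generic point $(z_j(v))_j$. If $I\supseteq R$ is a basis, we may take $v=e_I(a)$ with $a_{h+i}=T^{q^i}$ and the other $a_i$ indeterminates. Conversely, suppose that $I\supseteq R$ has $n-1$ elements and that the $z_i(v)$, $i\in I\setminus R$, are algebraically independent over $k(T)$. Then the equations $y_i=z_i(v)x_i$, $i\in I$, are independent, so $I$ is a basis. Hence $X_U(R)$ determines the bases containing $R$, and the functions $f^U_{I,j}$ after this substitution.

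We prove $X_U(R)=X_W(R)$ by descending induction on $|R|$. The case $|R|=1$ is the theorem. By $\sigma$ it suffices to treat one interval of each length, and \eqref{curve} settles length $n-1$. Let $R=\{1,\ldots,m-1\}$, and assume the claim for $R\cup\{0\}$ and $R\cup\{m\}$. Put $a_i=T^{q^{i-1}}$ for $i\in R$.

First suppose that, for some $J$ not containing $0$ or $m$, both $I=R\cup J\cup\{0\}$ and $I'=R\cup J\cup\{m\}$ are bases for $U$. They are then bases for $W$ too. Over $k'=k(T,a_J)$ the polynomial
\[x_j(e^U_I)y_j(e^W_I)-y_j(e^U_I)x_j(e^W_I)\]
has degree at most two in $a_0$. By the claim for $R\cup\{0\}$ it is divisible by the irreducible polynomial $a_0^q-T$. By the claim for $R\cup\{m\}$, the vectors $e^U_{I'}$ and $e^W_{I'}$ with $a_m=T^{q^{m-1}}$ give the same value to every $z_i$. Their common value of $z_0$ is a further root, lying in $k'$. As $q+1>2$, the polynomial is zero.

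Now suppose that there is no such $J$. Then $R\cup\{0,m\}$ is independent, since otherwise $0$ could be exchanged for $m$ in any basis containing $R\cup\{0\}$. Extend it to a basis $I$, and let $j\notin I$. The function $f_{I,j}$, before any substitution, depends on $a_0$ if and only if $(I\setminus\{0\})\cup\{j\}$ is a basis. This set contains $R\cup\{m\}$, so the condition is the same for $U$ and $W$. The same holds with $0$ and $m$ interchanged. By assumption the two conditions do not both hold. So $f^U_{I,j}$ and $f^W_{I,j}$ are both independent of $a_0$, or both independent of $a_m$. By induction they agree for one value of that variable, hence they agree.
\end{proof}

\section{The ratios $c_{ij}$}\label{ratios}

In this section and the next, $U$ is connected, $X=X_U$, and
\[\cS=\{W\colon\dim W=\dim U,\ X_W=X\}.\]
By Lemma \ref{tight}, each $W\in\cS$ has a generic point $w\in W\otimes K$, unique up to a scalar, with $\pi_iw=c_i\pi_iu$ for some $c_i\in K^*$. Let $c_{ij}(W)$ be the class of $c_i/c_j$ in the torsion-free group $K^*/k^*$. The partition of $\cS$ by the values of $c_{ij}$ does not depend on the choice of $U$ in $\cS$. If one coordinate of $w$ in an $\F_q$-basis of $W$ is normalized to $1$, then $\sigma w=w$ and $\sigma c_i=c_{i+1}$. So the partition depends only on $j-i$.

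\begin{lemma}\label{descent}
Let $d=\gcd(j,t)$ and $c_{0j}(W)=c_{0j}(W')$. Regard $V$ as a vector space over $E=\F_{q^d}$. Then $W$ is still connected, and it has the same variety as $\lambda W'$ for some $\lambda\in F^*$.
\end{lemma}
\begin{proof}
We may take $W=U$. With the above normalization for $W'$, the ratio $c_d/c_0$ is constant, because $d$ is a multiple of $j$ in $\Z_t$. It lies in $F$ and has norm one over $E$. By Hilbert's Theorem 90 we can multiply $W'$ by a scalar so that $c_{i+d}=c_i$ for all $i$. The $i$-th projection of the $E$-space $V$ is $(\pi_h)_{h\equiv i\ (\mathrm{mod}\ d)}$, so the two varieties over $E$ coincide. The corresponding space of differentials contains all these $\Omega_h$, which gives connectedness.
\end{proof}

A \emph{cut} of a square matrix $G$ indexed by $C$ is a set $S$ with $2\le|S|\le|C|-2$ such that the blocks $G[S,C\setminus S]$ and $G[C\setminus S,S]$ have rank one.

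\begin{theorem}[\cite{Loewy}]\label{loewy}
Let $G$ be a matrix of order at least four over a field, with non-zero off-diagonal entries and without cuts. A matrix with the same principal minors as $G$ is diagonally similar to $G$ or to its transpose.
\end{theorem}

Call a function on $X$ \emph{common} if, for every $W\in\cS$, it is a ratio of two linear forms in $w$. Ratios of elements of one $P_i$ are common. Let $z_\alpha$, $\alpha\in C$, be non-constant common functions whose differentials form a circuit, that is, a minimal dependent set. For $W\in\cS$ write $z_\alpha=b_\alpha/a_\alpha$ with linear forms $a_\alpha,b_\alpha$, and write the dependence as
\begin{equation}\label{lambda}
\sum_\alpha\lambda_\alpha(a_\alpha\,db_\alpha-b_\alpha\,da_\alpha)=0.
\end{equation}
Let $A_S$ be spanned by the $a_\alpha,b_\alpha$ with $\alpha\in S$. Lemma \ref{tight} gives $\dim A_C=|C|$. Let $\Delta(\zeta)$ be the determinant of the forms $\zeta_\alpha a_\alpha-b_\alpha$ in $A_C$. It is multi-affine and vanishes at $\zeta=z$, while none of its partial derivatives vanishes there. So $\Delta$ is the irreducible equation satisfied by $z$, and up to a constant it does not depend on $W$.

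After a general fractional linear change of each $z_\alpha$, the monomial $\prod\zeta_\alpha$ occurs in $\Delta$. Then $b=Ma$ for a matrix $M$ over $k$, and $\Delta=\det(\diag\zeta-M)$. Put
\[G^W=(\diag\zeta-M)^{-1}=(g^W_{\alpha\beta}/\Delta).\]
For $\alpha\ne\beta$ the cofactor $g_{\alpha\beta}$ is multi-affine and does not involve $\zeta_\alpha,\zeta_\beta$. At $\zeta=z$ the columns of $(g_{\alpha\beta})$ are proportional to $a$, whence
\begin{equation}\label{cofactor}
g^W_{\alpha\beta}(z)=\partial_\beta\Delta(z)\,a_\alpha/a_\beta\ne0.
\end{equation}
Let $[\alpha\beta]_W$ be the class of $g^W_{\alpha\beta}/g^W_{\beta\alpha}$ in $k(\zeta)^*/k^*$, written additively. For distinct indices put $[\alpha\beta\gamma]=[\alpha\beta]+[\beta\gamma]+[\gamma\alpha]$.

\begin{lemma}\label{circuit}
\begin{enumerate}[(a)]
\item The substitution $\zeta=z$ sends $[\alpha\beta]$ to the class of $\lambda_\beta/\lambda_\alpha$. If $z_\alpha,z_\beta$ are ratios in $P_i,P_j$, then $[\alpha\beta]_W$ and $c_{ij}(W)$ determine each other.
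\item The matrices $G^W$ have the same principal minors. The unordered pair $\{g_{\alpha\beta}g_{\beta\gamma}g_{\gamma\alpha},\ g_{\beta\alpha}g_{\gamma\beta}g_{\alpha\gamma}\}$ is independent of $W$, so $[\alpha\beta\gamma]_W=\pm[\alpha\beta\gamma]_U$.
\item If $[\alpha\beta\gamma]_W=\varepsilon[\alpha\beta\gamma]_U$ for all $\gamma$, then $[\alpha\beta]_W=\varepsilon[\alpha\beta]_U$. Also, $[\alpha\beta]_U=0$ if and only if all $[\alpha\beta\gamma]_U=0$, and then $[\alpha\beta]_W=0$ for all $W$.
\item Let $2\le|S|\le|C|-2$. Then $S$ is a cut of $G$ if and only if $\dim(A_S\cap A_{C\setminus S})=2$. In that case $\dim A_S=|S|+1$, and for $\alpha,\beta\in S$ the class $[\alpha\beta\gamma]$ is independent of $\gamma\notin S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We may take $\lambda_\alpha=\partial_\alpha\Delta(z)/a_\alpha^2$, so the first claim follows from \eqref{cofactor}. Passing from $U$ to $W$ multiplies $\lambda_\beta/\lambda_\alpha$ by $(c_i/c_j)^2$. The substitution loses no information, as the $z_\gamma$ with $\gamma\ne\alpha$ are algebraically independent.

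(b) By Jacobi's identity the principal minors are the mixed partial derivatives of $\Delta$ divided by $\Delta$. Those of order at most three determine the sum and the product of the two expressions.

(c) The class $[\alpha\beta\gamma]-[\alpha\beta]$ does not involve $\zeta_\gamma$, and a class involving no variable is zero. This proves everything except that $[\alpha\beta]=0$ implies $[\alpha\beta\gamma]=0$. If $[\alpha\beta]=0$, then $[\beta\gamma]+[\gamma\alpha]$ becomes trivial at $\zeta=z$ by (a). As it does not involve $\zeta_\gamma$, it is zero.

(d) Inversion preserves the ranks $\rho_1,\rho_2\ge1$ of the two off-diagonal blocks. We have $\dim A_S=|S|+\rho_1$ and $\dim A_{C\setminus S}=|C\setminus S|+\rho_2$. The last claim is immediate from the blocks having rank one.
\end{proof}

Put $\omega_i(W)=d\log(c_i/c_0)\in\Omega(A)$.

\begin{lemma}\label{omega}
\begin{enumerate}[(a)]
\item There is a linear map $\theta\colon\Omega(A)\to\mathrm{Sym}^2\Omega(A)$ with $\theta(\xi)=\xi\,\omega_i(W)$ for all $i$ and $\xi\in\Omega_i$.
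\item If the differences $\omega_i(W)-\omega_j(W)$, $W\in\cS$, span a $K$-space of dimension $s\le1$, then $c_{ij}$ takes at most $s+1$ values.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Normalize $c_0=1$. Let $\sum\xi_i=0$ with $\xi_i=l_i\circ\pi_i\in\Omega_i$, and consider the linear form $\eta=\sum c_i^{-1}l_i\circ\pi_i$ on $W\otimes K$. For $v\in U\otimes K$,
\[\eta\bigl(w(u+\epsilon v)\bigr)=\epsilon\sum\frac{c_i(u+\epsilon v)}{c_i(u)}\,\xi_i(v)=\epsilon^2\sum\omega_i(v)\xi_i(v)+O(\epsilon^3).\]
By birationality, $w$ and its first derivatives span $W\otimes K$. So $\eta=0$, and $\sum\omega_i\xi_i=0$.

(b) As $U$ is connected, so is the matroid of the differentials of all ratios within the spaces $P_h$. Take a circuit containing ratios $z_\alpha$ from $P_i$ and $z_\beta$ from $P_j$. By \eqref{cofactor}, $c_{ij}(W)$ is the class of $g^W_{\alpha\beta}(z)/g^U_{\alpha\beta}(z)$. A ratio of multi-affine polynomials with zero differential is constant, so $\omega_i-\omega_j$ determines $c_{ij}$. Moreover $\partial_\gamma\log g_{\alpha\beta}=\partial_\gamma\log(g_{\alpha\beta}g_{\beta\gamma}g_{\gamma\alpha})$. By Lemma \ref{circuit}(b), the coefficient of each $dz_\gamma$, $\gamma\neq\alpha,\beta$, in $\omega_i-\omega_j$ takes at most two values. A one-dimensional space contains at most two such vectors.
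\end{proof}

For a finite set $\cN$ of non-zero vectors in a vector space $\Omega$, consider the families $(\omega_e)_{e\in\cN}$ in $\Omega$ for which $e\mapsto e\,\omega_e$ extends to a linear map $\la\cN\ra\to\mathrm{Sym}^2\Omega$. Let $D(\cN)$ be the space of these families modulo the constant ones. These are the quadratic logarithmic derivations studied in \cite{Toh}.

\begin{lemma}\label{three}
If $\cN$ is $3$-connected and $|\cN|\ge4$, then $\dim D(\cN)\le1$. If moreover four vectors of $\cN$ lie in a two-dimensional space, then $D(\cN)=0$.
\end{lemma}
\begin{proof}
For three pairwise independent vectors $e,f,e+f$, normalize $\omega_{e+f}=0$. Then $(\omega_e,\omega_f)=\mu(f,-e)$, so $D$ has dimension one. A fourth vector $e+af$, $a\ne0,1$, has to divide $\mu(1-a)ef$, which forces $\mu=0$.

Deleting a vector spanned by the others is injective on $D$. If $\cN$ is $3$-connected, then so is contracting $e$, that is, passing to $\Omega/\la e\ra$. Indeed, an element of the kernel can be written as $\omega_f=\mu_fe$ for $f\ne e$. The scalars $\mu_f$ are constant on each circuit of the connected set $\cN\setminus\{e\}$, so the family is constant.

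By Tutte's wheels and whirls theorem \cite[Theorem 8.8.4]{Oxley}, a non-empty $3$-connected matroid which is not a wheel or a whirl has a $3$-connected single-element deletion or contraction. In a wheel or a whirl, contracting a rim element and deleting a spoke gives a smaller one. We thus arrive at three vectors as above, and $\dim D(\cN)\le1$.

Now let a two-dimensional space $N$ contain four vectors of $\cN$. By the first paragraph, every family can be normalized to vanish on $\cN\cap N$. Glue two copies of $(\Omega,\cN)$ along $N$, obtaining $\cN'$. The families on the two copies can be chosen independently, so $\dim D(\cN')\ge2\dim D(\cN)$. Suppose that $\cN'$ has a $1$- or $2$-separation. In each copy, one side has at most one element. It is the same side in both copies, as they share four elements. The other side then spans, which is impossible because $\cN'$ has no parallel vectors. So $\cN'$ is $3$-connected, and $D(\cN)=0$.
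\end{proof}

\section{The upper bounds}\label{upper}

We say that $\cS$ \emph{comes from a line} if its members contain a common $F$-subspace $Z$ of codimension two. In that case we pass to $V/Z=F^2$ without changing notation. This affects neither the $c_{ij}$ nor the numbers of orbits.

\begin{proposition}\label{cases}
At least one of the following holds.
\begin{enumerate}[(i)]
\item For some $j\ne0$, $c_{0j}$ takes only one value.
\item For some $j$ with $2j\ne0$, $c_{0j}$ takes two values.
\item $\cS$ comes from a line and, in suitable coordinates, contains the subspace $U_s=\{(x,x^{q^s})\colon x\in F\}$ for some $s$ coprime to $t$.
\item $t$ is even, $c_{0,t/2}$ takes two values, and an element of $\GaL(r,q^t)$ interchanges the two corresponding parts of $\cS$.
\end{enumerate}
If (i) fails, then $t\ge3$. If (i) fails and $t\le4$, then $\cS$ comes from a line, on which its members have dimension $t$.
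\end{proposition}
\begin{proof}
Assume that (i) fails. By Lemma \ref{omega}, $\Omega_i\cap\Omega_j=0$ for $i\ne j$, so $t\ge3$.

\emph{Step 1: the $3$-connected case.} Put $\con(S)=\dim(\Omega_S\cap\Omega_{S^c})$ and $\Omega_i'=\Omega_i\cap\Omega_{\{i\}^c}$. The $\Omega_i'$ have a common dimension $\rho\ge1$, and all relations among the $\Omega_i$ have their terms in the $\Omega_i'$. Let $S\subseteq\Z_t$ be minimal with $|S|\ge2$ and $\con(S)\le1$. Suppose that $|S|\ge3$.

If $S\ne\Z_t$, let $e_*$ span $\Omega_S\cap\Omega_{S^c}$. Let $\cN$ consist of $e_*$, if defined, and of the following vectors from each $\Omega_i'$, $i\in S$. If $\rho=1$, take one non-zero vector. If $\rho\ge2$, take $2\rho$ vectors in general position and four vectors in a two-dimensional subspace, avoiding parallel vectors in $\cN$.

Suppose that $(\cN_1,\cN_2)$ is a $1$- or $2$-separation with $e_*\notin\cN_1$. If $\rho=1$, then $\cN_1$ contradicts the connectedness of $U$ or the minimality of $S$. If $\rho\ge2$, neither side spans, and each $\Omega_i'$ lies in the span of one side. The indices for which this side is $\cN_1$ form a set $\emptyset\ne S_1\subsetneq S$ with $\con(S_1)\le1$. By minimality $|S_1|=1$, contrary to $\rho\ge2$. So $\cN$ is $3$-connected. Also $|\cN|\ge4$, since $\rho=1$ implies $S\ne\Z_t$.

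Let $W\in\cS$. Along a circuit of $\cN\setminus\{e_*\}$, Lemma \ref{omega}(a) shows that the $\omega_i$ are congruent modulo the span of that circuit. As $\cN\setminus\{e_*\}$ is connected, $\omega_i-\omega_j\in\Omega_S$ for $i,j\in S$. Project $\Omega(A)$ onto $\Omega_S$ so that $\Omega_{S^c}$ goes to $\la e_*\ra$. The image of $\theta(e_*)$ is then divisible by $e_*$. We obtain an element of $D(\cN)$ with the same differences $\omega_i-\omega_j$. By Lemmas \ref{three} and \ref{omega}(b), each $c_{ij}$ with $i,j\in S$ takes at most two values. As $|S|\ge3$, (ii) holds. Since (i) fails, the second part of Lemma \ref{three} gives $\rho=1$ and $|\cN|\ge5$, so here $t\ge5$.

We may therefore assume $S=\{i,j\}$. In every relation $\sum\xi_h=0$, the sum $\xi_i+\xi_j$ lies in a fixed one-dimensional space. So $\rho=1$, and in the connected matroid $\cM$ on $\Z_t$ formed by the $\Omega_h'$, the elements $i$ and $j$ are in series: they lie in the same circuits.

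\emph{Step 2: a circuit of common functions.} The series classes of $\cM$ are the cosets of a subgroup $H\ne0$. If $H\ne\Z_t$, then $H^c$ is connected. To see this, note that $\cM$ is not a circuit, and take a maximal proper connected subset containing a circuit. By maximality, every circuit meeting both this set and its complement contains the complement. Such a circuit exists, so no circuit lies within the complement. The complement is thus a series class, which we may shift to $H$. Note that $H=\Z_t$ if $t\le4$, since $\cM$ has no parallel elements.

Put $P_*=\sum_{i\notin H}P_i$ and $I=H\cup\{*\}$, omitting $*$ if $H=\Z_t$. By Lemma \ref{tight}, $\Omega(P_*)=\Omega_{H^c}$. So up to a scalar there is exactly one relation $\sum_{i\in I}\xi_i=0$ with $\xi_i\in\Omega(P_i)$, and all its terms are non-zero. Let
\[\cR=\Bigl\{(\eta_i)\in\bigoplus_{i\in I}P_i\colon\sum\eta_i=0\Bigr\}.\]
Evaluation at $u$ maps $\cR\otimes K$ to the vectors of sum zero in $K^I$, with kernel $K\xi$. The images $(-\xi_i(v))_i$ of the derivatives $\partial_v\xi$ span these vectors. Hence $\dim\cR=|I|$, and the projection $Q_i$ of $\cR$ to $P_i$ is the smallest subspace with $\xi_i\in Q_i\otimes K$.

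For $i\in H$ the ratios in $Q_i$ are common. We show this for $Q_*$. Take a basis $\eta^{(h)}$ of $\cR$ and the multilinear form $\Phi((v_i)_{i\in I})=\det(\eta^{(h)}_i(v_i))$. When all $v_i=u$, this matrix has corank one, with left kernel given by $\xi$ and right kernel $(1,\ldots,1)$. So the partial differentials of $\Phi$ there are non-zero multiples of the $\xi_i$. Setting $v_*=u$, we obtain an irreducible multilinear form in the $\pi_iv_i$, $i\in H$, whose coefficients span $Q_*$. Their ratios lie in $k(X_{H^c})$ by Lemma \ref{tight}. The form vanishes at $(\pi_iu)_{i\in H}$, a point of transcendence degree $|H|(r-1)-1$ over $k(X_{H^c})$. It is therefore the equation of $X$ over $X_{H^c}$. So passing to another $W\in\cS$ only multiplies the functions in $Q_*$ by a common factor.

Choose a general basis $a_i,b_{i1},b_{i2},\ldots$ of each $Q_i$. The differentials of the functions $b_{ih}/a_i$ form a circuit $C$, divided into \emph{groups} $C_i$, $i\in I$. The coordinates of $\xi_i$ are linearly independent over $k$. Hence Lemma \ref{circuit}(a) gives
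\begin{equation}\label{group}
[\alpha\beta]_W=[\alpha\beta]_U\ne0\quad\text{for distinct $\alpha,\beta$ in the same group.}
\end{equation}

Every cut of $G^U$ is a union of groups. Indeed, suppose that a cut $S$ splits $C_i$. Passing to the complement, we may assume $S'=S\setminus C_i\ne\emptyset$. Then $A_S$ is the sum of $A_{S'}$, of dimension at least $|S'|+1$, and a general subspace of $Q_i$ of dimension $|S\cap C_i|+1$. Either this sum is direct, or it contains $Q_i$, in which case $\Omega(A_S)$ contains $|S|+1$ independent differentials. In both cases $\dim A_S\ge|S|+2$, contrary to Lemma \ref{circuit}(d). A single group is not a cut either, since $Q_i\subseteq A_{C\setminus C_i}$.

\emph{Step 3: a minimal cut.} If $G^U$ has a cut, let $S$ now denote a minimal cut disjoint from $C_*$. Otherwise let $S=C$. In both cases $S$ contains at least two groups indexed by $H$. Suppose that $|S|\ge3$. We claim that for each $W$ there is a sign $\varepsilon$ with
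\begin{equation}\label{sign}
[\alpha\beta]_W=\varepsilon[\alpha\beta]_U\quad\text{for all distinct }\alpha,\beta\in S.
\end{equation}
If $S=C$, this follows from Lemma \ref{circuit}(b),(c), together with Theorem \ref{loewy} when $|C|\ge4$.

Otherwise let $\gamma\notin S$. The principal submatrix of $G^U$ on $S\cup\{\gamma\}$ has no cut, because the side of such a cut contained in $S$ would be a smaller cut of $G^U$. So by Theorem \ref{loewy}, passing to $W$ multiplies the classes of all triples in $S\cup\{\gamma\}$ by one sign $\varepsilon_\gamma$. Suppose that $\varepsilon_\gamma=1$ and $\varepsilon_\delta=-1$. Then all triples in $S$ have class zero, and for $\alpha,\beta\in S$,
\[[\beta\gamma\delta]_W-[\alpha\gamma\delta]_W=[\alpha\beta\gamma]_W-[\alpha\beta\delta]_W=2[\alpha\beta\gamma]_U.\]
The class $[\alpha\gamma\delta]_U$ is independent of $\alpha\in S$, so $[\alpha\gamma\delta]_W$ takes at most two values. Hence $[\alpha\beta\gamma]_U=0$ for some $\alpha\ne\beta$ in $S$. All triples containing $\alpha,\beta$ then have class zero, so $[\alpha\beta]=0$ on $\cS$. This contradicts \eqref{group} or the failure of (i). So the $\varepsilon_\gamma$ agree, and \eqref{sign} follows.

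If a group in $S$ had two elements, \eqref{group} would force $\varepsilon=1$ for every $W$, giving (i). So the groups in $S$ are singletons; this is also true when $|S|=2$. Hence $\dim Q_i=2$ for some $i\in H$. Shifting by $\sigma$, all relations among $P_0,\ldots,P_{t-1}$ have their terms in conjugate two-dimensional subspaces $Q_0,\ldots,Q_{t-1}$. So $U$ contains the $F$-subspace $Z$ annihilated by $Q_0$. As $Z$ is determined by $X$, the set $\cS$ comes from a line. From now on $r=2$ and $Q_i=P_i$. If $H=\Z_t$, then $n=2t-\dim\cR=t$. This proves the assertion about $t\le4$.

If $S$ contains three indices of $H$, then \eqref{sign} gives (ii). Otherwise $S$ is a cut of size two, or $|C|=3$ and $|H|=2$. After a shift, there is $0\ne j\in H$ such that
\begin{equation}\label{pair}
\dim(P_0+P_j)=3,\qquad N=(P_0+P_j)\cap\sum_{h\ne0,j}P_h\ \text{ has dimension }2.
\end{equation}
Here we use that $N=A_{\{0,j\}}\cap A_{C\setminus\{0,j\}}$, by the definition of $Q_*$.

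\emph{Step 4: a cut of size two.} Let $l$ span $P_0\cap P_j$. We can take $l$ defined over $F$. Suppose that $l\in N$, say $N=\la l,b_0+b_j\ra$ with $b_h\in P_h$. Since $\xi_0+\xi_j\in\Omega(N)$, we have $\xi_h=\lambda(l\,db_h-b_h\,dl)$ for $h=0,j$, with the same $\lambda$. Then $[0j]_U=0$, which gives (i). So $l\notin N$, and $l$ lies in no other $P_h$.

Suppose that $2j\ne0$. Then $\sigma^jl\in P_j\cap P_{2j}$ is not proportional to $l$, so $P_j=\la l,\sigma^jl\ra$. The $P_h$ with $h\in\la j\ra$ span a space of dimension at most $|\la j\ra|$. Hence $\la j\ra\subseteq H$ contains a circuit of $\cM$. As $H$ is a series class and $\cM$ is connected, $\la j\ra=H=\Z_t$. Now $n=t$ and $P_0=\la l,\sigma^{-j}l\ra$, so (iii) holds.

If (i)--(iii) all fail, the argument can be applied to each member of $\cS$. So \eqref{pair} holds for every member, with $j=t/2$. Then $[0j\gamma]_W$ is independent of $\gamma$ for every $W$, and $c_{0j}$ takes at most two values by Lemma \ref{circuit}.

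Put $E=\F_{q^j}$ and $\bar x=x^{q^j}$. Normalize $\sigma^jl=l$, and let $b$, defined over $F$, span $N\cap P_0$. Then $N=\la b,\sigma^jb\ra$. In the coordinates $(l,b)$ we have $U\subseteq E\times F$. Some vector of $U\otimes k$ is annihilated by all $P_h$ with $h\ne0,j$, and hence by $N$, but not by $l$. Its conjugates span $(E\times0)\otimes k$. So $U=E\times U'$ for some $U'\subseteq F$.

Let $\tau(x,y)=(\bar y,\bar x)$. For generic $(x,y)$ in $U$, the multiple
\begin{equation}\label{swap}
(\bar y/x)\cdot(x,y)=(\bar y,\ y\bar y/x)
\end{equation}
lies in $\tau(U)=\overline{U'}\times E$. Thus $\tau(U)\in\cS$, and $c_{0j}(\tau U)$ is the class of the non-constant function $\sigma^jb/b$. The map $\tau$ permutes $\cS$ and preserves its partition by $c_{0j}$. It therefore interchanges the two parts, and (iv) holds.
\end{proof}

\begin{proof}[Proof of the bounds in Theorem \ref{main}]
We have $\nu(1)=\nu(2)=1$, $\nu(2d)=2\nu(d)$ for $d\ge2$, and $\nu(\ell d)\ge(\ell-1)\nu(d)$ for odd primes $\ell$. Hence, for a proper divisor $d$ of $t$,
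\begin{equation}\label{arith}
2\nu(d)\le\nu(t)\ \text{ if }t\ge3,\qquad2\nu(d)\le\kappa(t)\ \text{ if }t\ge5,\ t/d\ge3.
\end{equation}
By Lemma \ref{connected} and Theorem \ref{same}, it suffices to count the members of $\cS$. We show by induction on $t$, for all connected subspaces, that $F^*$ has at most $\nu(t)$ orbits on $\cS$. For $t=1$ the variety is $\mathbb P(U\otimes k)$, and $\cS=\{U\}$. By Lemma \ref{descent} and induction, each value of $c_{0j}$ accounts for at most $\nu(\gcd(j,t))$ orbits. With \eqref{arith}, this settles cases (i), (ii) and (iv).

In case (iii), $X$ has the equation $\prod z_i=1$. Each $W\in\cS$ is the graph of a $q$-polynomial $f$, whose Dickson matrix $M$ satisfies $\det(\diag\zeta-M)=\prod\zeta_i-1$. A shortest cycle in the digraph of $M$ gives a non-zero principal minor, so it has length $t$, and there are no other arcs. Thus $f(x)=ax^{q^s}$ with $\gcd(s,t)=1$ and $a$ of norm one, and $W$ is a scalar multiple of $U_s$. There are at most $\varphi(t)$ orbits, and the induction is complete.

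For $t\ge5$ we now count $\GaL$-classes. In case (i) there are at most $\nu(t)/2$, and in case (ii) at most $\kappa(t)$, by \eqref{arith}. In case (iii) there are at most $\varphi(t)/2$, as $U_s$ and $U_{-s}$ are equivalent. In case (iv) there are at most $\nu(t/2)=\nu(t)/2$.

For $t\le4$, case (i) gives one class. If (i) fails, we are dealing with a strictly $\F_q$-linear set of rank $t$ in $\PG(1,q^t)$, $t=3,4$. It has $\GaL$-class one by \cite[Section 4]{CMP}.
\end{proof}

\section{Linear sets attaining the bounds}\label{sharp}

It suffices to give examples of rank $t$ in $\PG(1,q^t)$. Indeed, replacing each $U$ by $U\times F^{r-2}$ preserves equality and strictness of the linear sets. It also preserves inequivalence, since $0\times F^{r-2}$ is the largest $F$-subspace of $U\times F^{r-2}$.

We use two facts about $t$-dimensional subspaces $U$ of $F^2$, see \cite[Section 2]{CMP}. First, $\cB(U)$ is strictly $\F_q$-linear unless $U$ itself is a subspace over a larger subfield. Second, $\cB(U^\perp)=\cB(U)$, where $\perp$ refers to the form $\tr_{F/\F_q}(u_1v_2-u_2v_1)$.

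\begin{definition}
Let $E=\F_{q^d}$, $d\ge3$. A \emph{family of degree $d$} is a set of pairwise non-proportional $d$-dimensional $\F_q$-subspaces of $E^2$ with two properties. They all define the same strictly $\F_q$-linear set. Every semilinear map taking a member to a member permutes the two coordinate axes.
\end{definition}

Let $[F:E]\in\{2,3\}$. Let $Z\subset Y$ be $E$-subspaces of $F^2$ of dimensions $[F:E]-1$ and $[F:E]+1$, and identify $Y/Z$ with $E^2$. The \emph{lift} of a member of a family is its preimage in $Y$, and has dimension $t$. All lifts have the same union of $E$-multiples, so they define the same linear set.

The $E$-span of a lift is $Y$, and its largest $E$-subspace is $Z$. Hence an equivalence of two lifts respects $Y$ and $Z$, and induces an equivalence of the two members. If a lift is linear over a subfield $E'$, then so is $Z$. As $Z$ is not an $F$-subspace, $E'\subseteq E$, and then $E'=\F_q$. So the new linear set is strictly $\F_q$-linear.

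\begin{proposition}\label{families}
For every $d\ge3$ there is a family $\cF_d$ of degree $d$ with $\nu(d)$ members. If $d$ is even and not a power of two, its linear set is not invariant under all the maps $(x,y)\mapsto(x,c^2y)$, $c\in\F_{q^d}^*$.
\end{proposition}
\begin{proof}
If $d$ is odd or a power of two, take the subspaces $U_s$ with $s\in\Z_d^*$. They are invariant under field automorphisms. A linear map taking $U_s$ to $U_{s'}$ gives an identity $a_3x+a_4x^{q^s}=(a_1x+a_2x^{q^s})^{q^{s'}}$. Comparing coefficients shows that
\begin{equation}\label{monomial}
\text{it is diagonal and $s'=s$, or antidiagonal and $s'=-s$.}
\end{equation}

It remains to double a family $\cF$ of degree $d$. Let $[F:E]=2$, $\bar x=x^{q^d}$ and $\beta\in F\setminus E$. Put $U^\beta=\{x+\beta y\colon(x,y)\in U\}$, and take the lifts
\[E\times U^\beta\quad\text{and}\quad\overline{U^\beta}\times E,\qquad U\in\cF.\]
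By \eqref{swap} they define the same linear set. They are pairwise non-proportional, because the members of $\cF$ are, and no $U^\beta$ is an $E$-subspace. For each of them, the axes are the $F$-span of $Z$ and the largest $F$-subspace of $Y$. So we have a family of degree $2d$ with $2|\cF|$ members.

Apart from the axes, its linear set has at least one and at most $(q^d-1)^2/(q-1)$ points. This is less than the number of non-zero squares in $F$, which proves the last assertion.
\end{proof}

Thus the bound $\nu(t)$ is attained; for $t=2$ a Baer subline does so. By \eqref{monomial}, there are $\nu(t)/2$ inequivalent subspaces in $\cF_t$ when $t\ge3$ is odd or a power of two. The next two propositions cover the remaining values of $\kappa(t)$ and complete the proof of Theorem \ref{main}. Note that $\kappa(6)=\nu(6)/2$.

\begin{proposition}
If $t=2d$ is not a power of two, some strictly $\F_q$-linear set of $\PG(1,q^t)$ has $\GaL$-class at least $\nu(d)=\nu(t)/2$.
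\end{proposition}
\begin{proof}
Suppose first that $d$ is odd. Take $\beta\in F\setminus E$ and the lifts
\[\{(x,y+\beta x^{q^s})\colon x,y\in E\},\qquad s\in\Z_d^*,\]
for which $Y=E\times F$ and $Z=0\times E$. An equivalence preserves $\la Z\ra_F=0\times F$, so it fixes the second axis of $Y/Z$. By \eqref{monomial} these $\varphi(d)$ subspaces are inequivalent.

Now let $d$ be even. Choose $\beta$ generating $F^*/E^*$, a group of order $q^d+1$. By Proposition \ref{families}, after multiplying $\beta$ by a suitable element of $E^*$, the map $(x,y)\mapsto(\beta\bar\beta y,x)$ does not preserve the linear set of $\cF_d$. Take the lifts $E\times U^\beta$, $U\in\cF_d$.

An equivalence between two of them fixes both axes of $F^2$. So it acts on $Y/Z=F=E\oplus E\beta$ as $y\mapsto\gamma y^{p^h}$, with $1\le p^h<q^{2d}$. This map has to permute $E$ and $E\beta$. If it interchanges them, then $\gamma\in E\beta$ and $p^h\equiv-1\pmod{q^d+1}$, so $p^h=q^d$. It is then proportional to the map just excluded. Hence it fixes both, so $\gamma\in E$ and $p^h\equiv1\pmod{q^d+1}$. This gives $h=0$. The induced map is a scalar, and the two members coincide.
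\end{proof}

\begin{proposition}
If $t=3d$ with $d\ge3$, some strictly $\F_q$-linear set of $\PG(1,q^t)$ has $\GaL$-class at least $2\nu(d)$.
\end{proposition}
\begin{proof}
The cyclic group $\mathrm{Aut}(F)$ acts on the $q^d+1$ points of the projective line of the $E$-space $F/E$. Its minimal subgroups acting non-trivially on $E$ correspond to the prime divisors of $[E:\F_p]$. There are at most $\frac12\log_2q^d\le q^{d/2}-1$ of them, and each fixes at most $q^{d/2}+1$ points. So some point $[\lambda_1]$ is fixed only by $E$-linear automorphisms. At most one other point is interchanged with $[\lambda_1]$ by an automorphism. Choose $[\lambda_2]$ different from it and from $[\lambda_1]$. Then every automorphism preserving $\{[\lambda_1],[\lambda_2]\}$ is $E$-linear and fixes both points.

Change coordinates in $E^2$ so that the two distinguished points of $\cF_d$ become $\la(1,0)\ra$ and $\la(1,1)\ra$. A linear map between members which permutes the new axes now fixes three points, so it is a scalar. For $U\in\cF_d$ consider the lifts
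\begin{align*}
U^+&=\{(e_1+\lambda_1x,\ e_2+\lambda_2y)\colon e_1,e_2\in E,\ (x,y)\in U\},\\
U^-&=\{(e_1+\lambda_2x,\ e_2+\lambda_1y)\colon e_1,e_2\in E,\ (x,y)\in U\}.
\end{align*}
Let $\delta_i\in F$ satisfy $\tr_{F/E}(\delta_i)=\tr_{F/E}(\delta_i\lambda_i)=0$ and $\tr_{F/E}(\delta_i\lambda_i^2)=1$. Then $\tr_{F/E}\bigl(\delta_i(e+\lambda_ix)(e'+\lambda_iy)\bigr)=xy$ for $e,e',x,y\in E$, and hence
\[\diag(\delta_2,\delta_1)\,U^-=\bigl((U^\perp)^+\bigr)^\perp.\]
So the $2\nu(d)$ subspaces $U^+$ and $\diag(\delta_2,\delta_1)U^-$ all define the same linear set.

It remains to show that the subspaces $U^\pm$ are pairwise inequivalent. An equivalence preserves $Z=E^2$, so it is $v\mapsto gv^\tau$ with $g\in\mathrm{GL}(2,E)$ and $\tau\in\mathrm{Aut}(F)$. It preserves the pure tensors of $F^2/Z=E^2\otimes_E(F/E)$. For the sign $+$, the pure tensors in $Y/Z$ are the multiples of $(1,0)\otimes\lambda_1$ and $(0,1)\otimes\lambda_2$. For the sign $-$, the $\lambda_i$ are interchanged. So $\tau$ preserves $\{[\lambda_1],[\lambda_2]\}$, and is therefore $E$-linear and fixes both points.

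The induced map between the two members is then linear. It is diagonal if the signs agree, and antidiagonal if they differ. Since it must be a scalar, the signs agree and the two members coincide.
\end{proof}

\end{document}
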